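\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\T{\mathbb{T}}
\def\CP{\mathbb{CP}}\def\ri{\mathrm{i}}\def\fn{\mathfrak{n}}
\def\cA{\mathcal{A}}\def\cL{\mathcal{L}}\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}\def\cW{\mathcal{W}}\def\SL{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\diag}{diag}

\title{The elliptic van Diejen system on the complex projective space\\
and its global action-angle map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

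\begin{abstract}
We construct compact real forms of the elliptic $\mathrm{BC}_n$ van Diejen system with all nine couplings. Their phase space is $\CP^n$, on which we give a global Lax matrix and $n$ real-analytic commuting Hamiltonians. For the principal family of these systems we prove, under a condition on the external field alone, that there is a global action-angle map $\CP^n\to\CP^n$. No genericity is assumed. An example shows that the condition cannot be omitted.
\end{abstract}

\section{Introduction}

Ruijsenaars \cite{Ru} found a real form of the trigonometric Ruijsenaars-Schneider system that lives on the complex projective space, and constructed its action-angle map. Hamiltonian reduction later explained this result and enlarged the range of the coupling \cite{FKlim,FKl}; see \cite{FD} for recent work. Feh\'er and G\"orbe carried the compactification over to the elliptic system of type $\mathrm{A}$ by extending its Lax matrix to the projective space \cite{FG}, \cite[Theorem 5.7]{Go}. They did not construct action-angle variables. Section 5.4 of \cite{Go} asks for compactifications of van Diejen's $\mathrm{BC}_n$ systems.

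Here we answer this question at the elliptic level and go on to the action-angle map. Let $\sigma,\zeta,\wp$ be the Weierstrass functions of the lattice $\Lambda=2\omega\Z+2\omega'\Z$, where $\omega,-\ri\omega'>0$. Put $(\omega_0,\dots,\omega_3)=(0,\omega,\omega+\omega',\omega')$. For real $c_r,d_r,d$ and $0<\gamma<2\omega$ let
\[
B=\sum_{r=0}^3c_r\wp(x+\omega_r),\quad
T=d+\sum_{r=0}^3d_r\wp(x+\omega_r),\quad U=B^2-T,\quad
f=\frac{\sigma(x+\gamma)\sigma(x-\gamma)}{\sigma(x)^2}.
\]
For $n\geq2$ we study the Hamiltonian
\begin{equation}\label{H}
\begin{gathered}
H=\sum_{j=1}^n\cos(p_j)\sqrt{R_j}-\frac1{\sigma(\gamma)^2}\sum_{r=0}^3c_r\prod_{j=1}^nf(x_j+\omega_r),\\
R_j=U(x_j)\prod_{k\neq j}f(x_j-x_k)f(x_j+x_k),
\end{gathered}
\end{equation}
with the symplectic form $\sum dx_j\wedge dp_j$. This is van Diejen's Hamiltonian \cite{vD} with periodic momenta. Its nine couplings are $\gamma$ and the eight pairs of zeros of $U$.

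We prove two results.
\begin{itemize}
\item On every admissible simplex of positions, the system extends to a Liouville integrable system on $\CP^n$ with an explicit global Lax matrix (Theorem \ref{thm:A}). This is the $\mathrm{BC}_n$ counterpart of \cite[Theorem 5.7]{Go}.
\item Let the particles move between two consecutive simple zeros of $U$ in $(0,\omega)$, and let the external field satisfy condition (M) of Section \ref{sec:curve}. Then a symplectomorphism of $\CP^n$ turns all the commuting Hamiltonians into functions of the positions (Theorem \ref{thm:B}). Condition (M) involves neither $n$ nor $\gamma$.
\end{itemize}

Integrability of the complex system is known \cite{KH,Ra}, and Chalykh \cite{Ch} found a Lax pair for it. A completed complex phase space in the trigonometric case appears in \cite{CR}, and a finite-dimensional elliptic quantum model in \cite{vDG}. Global action-angle maps for some non-compact degenerations are given in \cite{Go,Pu,FM}.

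Our Lax matrix is not that of \cite{Ch}: its spectral parameter runs over a del Pezzo surface. The link between van Diejen's system, symmetric elliptic difference equations and rational surfaces is due to Rains \cite{Ra0,Ra}, and spectral curves of genus $n$ occur for the nonrelativistic limit in \cite{ACL}. That nodes of spectral curves give non-degenerate singularities was proved for polynomial matrix systems by Izosimov \cite{Iz}. We use these ideas, but prove the statements we need.

Section \ref{sec:emb} describes the phase spaces and Section \ref{sec:lax} the Lax matrix. Section \ref{sec:curve} determines the singularities of the spectral curves. The action-angle map is obtained in Section \ref{sec:aa}, and Section \ref{sec:disc} lists what remains open.

\section{Embedding of the local phase space into $\CP^n$}\label{sec:emb}

Let $\mu,\nu$ be simple real zeros of $U$ with $L=\nu-\mu-(n-1)\gamma>0$. The functions
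\[
t_0=x_1-\mu,\qquad t_j=x_{j+1}-x_j-\gamma\quad(0<j<n),\qquad t_n=\nu-x_n
\]
add up to $L$, so the inequalities $t_j\geq0$ define a simplex $\cA\subset\R^n$.

\begin{definition}
The simplex $\cA$ is \emph{admissible} if the following hold.
\begin{itemize}
\item The functions $\sigma(2x_j)$ and $\sigma(x_j\pm x_k)$, $j\ne k$, have no zero on $\cA$.
\item Of the factors $U(x_j)$ and $\sigma(x_j\pm x_k\pm\gamma)$, $j\neq k$, only those defining the facets vanish on $\cA$, and each only on its facet.
\item All $R_j$ are positive in the interior.
\end{itemize}
It is \emph{principal} if $0<\mu<\nu<\omega$ and $U>0$ on $(\mu,\nu)$.
\end{definition}

Principal simplices are admissible by inspection. There are also admissible chains that wind around the circle. For example, take $B=0$, $U(x)=f(2x)$, $\mu=\gamma/2$ and $\nu=p\omega-\gamma/2$, where $0<p<2n$ is prime to $2n$ and $\gamma$ is slightly below $p\omega/n$. The points $\pm x_j$ are then nearly equidistant modulo $2\omega$. The factors of $R_j$ come in pairs of equal sign, apart from a positive antipodal one. Admissibility is open in the couplings, so each example belongs to a nine-parameter family.

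\begin{remark}
No other shape of simplex can occur. Consider a simplex that is bounded by zeros of the above factors and satisfies the first condition. Its facet normals form a minimal dependent set of $\mathrm{B}_n$ roots spanning $\R^n$. As a signed graph, such a set is a path carrying a half-edge or an unbalanced cycle at each end \cite{Za}. Suppose there is an unbalanced cycle, of length $r$, and take a vertex lying on all its facets. The absence of collisions forces the signed positions to obey $X_{i+1}\equiv X_i+\gamma$, with $X_{r+1}=-X_1$. Then $X_2+X_r\equiv0$, which is a collision. So both ends are half-edges. The simplex therefore has our form up to permutations, sign changes, period shifts and $\gamma\mapsto2\omega-\gamma$.
\end{remark}

From now on $\cA$ is admissible, so $R_j=t_{j-1}t_j\rho_j^2$ with $\rho_j>0$ analytic on $\cA$. As in \cite{Ru,FG}, introduce $u_0,\dots,u_n$, up to a common phase, by
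\[
|u_j|^2=t_j,\qquad \bar u_{j-1}u_j=e^{\ri p_j}\sqrt{t_{j-1}t_j}.
\]
Then $\sum dx_j\wedge dp_j=\ri\sum d\bar u_j\wedge du_j$. This embeds the local phase space symplectically as the dense subset $\prod u_j\neq0$ of
\[
\CP^n=\Big\{u\in\C^{n+1}\ \Big|\ \sum|u_j|^2=L\Big\}\Big/\mathrm{U}(1).
\]
The first sum in \eqref{H} becomes $\sum\rho_j\,\mathrm{Re}(\bar u_{j-1}u_j)$, so $H$ is analytic on $\CP^n$.

\section{The global Lax matrix}\label{sec:lax}

\subsection{The surface of spectral parameters}

For $h\in\C$ and $\fn(w)=\fn_0+\fn_1w+\fn_2w^2$ with $\fn_a\in\mathfrak{sl}(2,\C)$, put
\[
K(x)=h-B(x)+N(x),\qquad N(x)=-\fn(\wp(x))/\wp'(x).
\]
We require $\det K=U$, that is, $K(-x)K(x)=U(x)$. Equivalently,
\begin{equation}\label{Phi}
\det\fn(w)=\Phi_h(w),\qquad\text{where}\quad\Phi_h(\wp)=\wp'^2\,\big(U-(h-B)^2\big).
\end{equation}
We regard $\fn$ and $\Phi_h$ as binary forms of degrees $2$ and $4$.

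The conjugation invariants of $\fn$ are generated by the Gram matrix $G=(\tr\fn_a\fn_b)$ and $\eta=\tr(\fn_0\fn_1\fn_2)$. The only relation is that $\eta^2$ is a fixed non-zero multiple of $\det G$. Condition \eqref{Phi} leaves only $\xi=G_{02}$ free, and $\det G$ becomes the resolvent cubic of $\Phi_h$. So the quotient by conjugation is an affine surface $X$ in Weierstrass form. Its discriminant is that of $\Phi_h$ and has degree $12$ in $h$.

Give $h,\xi,\eta$ the weights $1,2,3$ and let $\bar X\subset\mathbb{P}(1,1,2,3)$ be the closure of $X$. Since $h^{-2}\Phi_h\to-\wp'^2$, the curve $E$ at infinity is smooth. It is ample and anticanonical with $E^2=1$, and $\bar X$ is normal. All fibres of $h$ meet $E$ in the same point $o$, which we take as the origin of $E$.

Reducible $\fn$ have $\operatorname{rank}G\leq1$ and give singular points of $X$. Near a smooth point $z\in X$, therefore, $\fn$ is irreducible, is unique up to conjugation, and can be chosen holomorphic in $z$. Near a point of $E\setminus\{o\}$ the same holds for $\fn/h$, and $K/h$ takes a value $K^\infty=1+N^\infty$ with $(N^\infty)^2=1$.

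For $\tau\notin\Lambda$ let $N^\infty(x)$ have the eigenvalues $\mp1$ on the vectors $(\wp(x\pm\tau/2),1)^\top$. It is odd, and its only poles are simple ones at the half-periods, so it defines a point $P(\tau)\in E\setminus\{o\}$. Two functions $\wp(x+\tau/2)$ are related by a M\"obius map exactly when the $\tau$ agree modulo $\Lambda$. Hence $P$ extends to a group isomorphism $\C/\Lambda\to E$.

\subsection{The Lax matrix and its determinant}

Define the $n\times n$ matrix
\begin{equation}\label{M}
M_{jk}=-\frac{\sigma(\gamma)\sigma(2x_j)\rho_j}{\prod_{l\neq j}f(x_j+x_l)}\,
\frac{\bar u_{j-1}u_k}{\sigma(x_j-x_k-\gamma)\sigma(x_j+x_k)}.
\end{equation}
For $j=k+1$ this contains $t_k/\sigma(t_k)$. Thus $M$ is analytic on $\CP^n$, and \emph{the entries $M_{k+1,k}$ never vanish}. Writing $K_j=K(x_j)$, we define the Lax matrix and its normalized determinant by
\begin{equation}\label{Lax}
\cL(z)=M\otimes1_2-\diag(K_1,\dots,K_n),\qquad
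\Delta(z)=\frac{\det\cL(z)}{\det M}\prod_{j<k}f(x_j+x_k).
\end{equation}
The function $\Delta$ is a polynomial on $X$.

We need a second description of $\Delta$. Put $[a;b]=\sigma(a-b)\sigma(a+b)$, $x_j^\pm=x_j\pm\gamma/2$ and
\[
A_j^\pm=\prod_{k\neq j}\frac{[x_j\pm\gamma;x_k]}{[x_j;x_k]},\qquad
\lambda_j=\frac{e^{\ri p_j}\sqrt{R_j}}{A_j^-},\qquad
\pi_j=\prod_{k\neq j}[x_j^+;x_k^+].
\]
Note that $R_j=U(x_j)A_j^+A_j^-$. Let $\Theta$ be the space with basis $\sigma^{2n-2}\wp^k$, $0\leq k<n$, and consider
\begin{equation}\label{D}
D\colon\Theta\otimes\C^2\to\C^{2n},\qquad
\psi\mapsto\big(\lambda_j\psi(x_j^-)-K_j\psi(x_j^+)\big)_{j=1}^n.
\end{equation}
If $\psi(x_j^+)=\pi_ju_j\Psi_j$, then Lagrange interpolation gives $\lambda_j\psi(x_j^-)=\pi_ju_j(M\Psi)_j$. By Vandermonde's formula,
\begin{equation}\label{DeltaD}
\det M=\prod_j\lambda_j\prod_{j<k}\frac{[x_j^-;x_k^-]}{[x_j^+;x_k^+]},\qquad
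\Delta=\frac{\det D}{\prod_j\lambda_j\prod_{j<k}[x_j;x_k]^2}.
\end{equation}
The last formula defines $\Delta=\Delta_n$ for complex $(x,\lambda)$ and any number of particles, with $\Delta_0=1$.

\begin{proposition}\label{prop:Delta}
The polynomial $\Delta_n$ has weighted degree $n$. Its restriction to $E$ is non-zero and independent of $(x,\lambda)$, and it has multiplicity at least $n-1$ at $P(\gamma)\in\bar X$. There are real linear functionals $\ell_1,\dots,\ell_n$ such that the functions $H_k=\ell_k(\Delta_n)$ are functionally independent and $H_1-H$ is constant.
\end{proposition}

\begin{proof}
\emph{Behaviour at infinity.} Near a point of $E\setminus\{o\}$, multiply the $j$-th component of \eqref{D} by the matrix with rows $a/h$ and $a'K(-x_j)/h$, where $a,a'$ are generic constant covectors. Its determinant is $1/h$ times a unit. The new rows are holomorphic, and on $E$ they express the conditions
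\[
\psi(x+\gamma/2)\in\ker K^\infty(x)\quad\text{for}\quad x=\pm x_1,\dots,\pm x_n.
\]
So the degree is at most $n$. At $P(\tau)$ these conditions say that
\[
\sigma(x+\tau/2)^2\big(\psi_1(x+\gamma/2)-\wp(x+\tau/2)\psi_2(x+\gamma/2)\big)
\]
vanishes at all $\pm x_j$. This is a theta function of order $2n$ whose zeros add up to $-\tau-(n-1)\gamma$. For generic $\tau$ it must vanish identically, which forces $\psi=0$. For $\tau=\gamma$ there are $n-1$ independent solutions $\psi_1=\wp\psi_2$. This gives the non-vanishing and the multiplicity.

\emph{Dependence on $\lambda$.} Only the powers $-1,0,1$ of $\lambda_j$ occur in $\Delta_n$. For the extreme ones, the $j$-th rows impose $\psi(x_j^\mp)=0$. Substituting $\psi=[x;x_j^\mp]\psi'$, we find that
\begin{equation}\label{rec}
\text{the coefficients of $\lambda_j$ and $\lambda_j^{-1}$ are}\quad
A_j^-\Delta_{n-1}\quad\text{and}\quad U(x_j)A_j^+\Delta_{n-1}.
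\end{equation}
Here $\Delta_{n-1}$ is formed with the remaining particles, each $\lambda_l$ being multiplied by $[x_l^-;x_j^\mp]/[x_l^+;x_j^\mp]$.

\emph{The constant term.} Let $\Delta_n^0$ be the $\lambda$-independent term. It is symmetric and elliptic in the $x_j$. It is even, because $K(-x)K(x)=U$ makes $\Delta_n$ invariant under $(x_j,\lambda_j)\mapsto(-x_j,U(x_j)/\lambda_j)$. Its poles can lie only at $x_j=\pm x_k$ and $x_j=\omega_r$.

If $\lambda_j=\lambda_k$, then $\Delta_n$ is regular at $x_j=x_k$, since two pairs of rows coincide there.

As $x_j\to\omega_r$ we have $K_j=-B(x_j)$ up to a simple pole. Also $\psi(\omega_r+\gamma/2)=\varepsilon\psi(\omega_r-\gamma/2)$, with $\varepsilon$ independent of $\psi$. So the double pole of $\Delta_n^0$ is that of $2B(x_j)\varepsilon A_j^-\Delta_{n-1}^0$. At $x_j=\omega_r$ quasi-periodicity gives $A_j^+=\varepsilon^2A_j^-$. Therefore $\varepsilon A_j^-=\prod_{l\neq j}f(x_l+\omega_r)$, the sign being fixed by $\gamma\to0$.

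\emph{Conclusion.} By \eqref{rec}, $\Delta_n|_E$ does not depend on $\lambda$. By the previous step it has no poles in $x$, so it is constant. We may therefore choose a real $\ell_k$ that vanishes in degrees below $n-k$ and satisfies $\ell_k(\Delta_{n-k})=1/2$ identically. Then
\[
H_1=\frac12\sum_j\big(A_j^-\lambda_j+U(x_j)A_j^+\lambda_j^{-1}\big)+V(x),
\]
and the sum is the first term of \eqref{H}. The symmetric function $V$ has at most simple poles at $x_j=x_k$, hence none. By evenness it has none at $x_j=-x_k$ either. At the half-periods it has the same poles as the second term of \eqref{H}, so the two differ by a constant.

Finally, no monomial of $H_k$ involves more than $k$ of the $\lambda_j$, and $\lambda_1\cdots\lambda_k$ does occur. The regime $\lambda_1\gg\dots\gg\lambda_n\gg1$ shows that $\det(\partial H_k/\partial\lambda_j)\not\equiv0$.
\end{proof}

The divided difference of a polynomial of degree $2n-2$ over the $2n$ nodes $\wp(x_j^\pm)$ vanishes. Applied to $|\psi|^2$, this gives
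\begin{equation}\label{unitary}
M^\dagger\diag\big(g_j/U(x_j)\big)M=\diag(g_j),\qquad
g_j=\frac{t_j\pi_j^2}{\sigma(2x_j)A_j^+\prod_{k\neq j}[x_j;x_k]^2}.
\end{equation}

\subsection{Poisson brackets}

The matrix $\partial_k\log(A_j^+/A_j^-)$ is symmetric. After dividing the Poisson bracket by $\ri$, we thus have $\{x_j,\log\lambda_k\}=\delta_{jk}$ and $\{\lambda_j,\lambda_k\}=0$. Write $\zeta^\pm_{jk}=\zeta(x_j\pm x_k)$, reading $\zeta(0)$ as $0$, and let $\circ$ be the entrywise product. The next lemma is an $r$-matrix formula of the kind familiar from type $\mathrm{A}$ \cite{Su}.

\begin{lemma}\label{lem:r}
Let $F=\tr(M\Xi)$ with a constant matrix $\Xi$. At any point where $[M,\Xi]$ has zero diagonal, $\{x_j,F\}=(M\Xi)_{jj}$. Modulo commutators of $M$ with diagonal matrices, we also have $\{M,x_j\}\equiv-E_{jj}M$ and
\begin{equation}\label{r}
\{M,F\}\equiv M(\zeta^+\circ\Xi)M-M(\zeta^-\circ\Xi M)+(\zeta^-\circ M\Xi)M-\zeta^+\circ M\Xi M.
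\end{equation}
\end{lemma}

\begin{proof}
Since $M_{k+1,k}\neq0$, both the allowed $\Xi$ and the commutators form vector bundles over $\CP^n$. So it suffices to work where $\prod u_j\ne0$. The claims are unaffected if $M$ is conjugated by a diagonal matrix function. Writing $x_{jk}=x_j-x_k$, we may therefore take
\[
M_{jk}=b_je^{-\kappa_{jk}},\qquad e^{\kappa_{jk}}=\sigma(x_{jk}-\gamma)\sigma(x_j+x_k),\qquad
b_j=-\frac{\sigma(\gamma)\sigma(2x_j)\lambda_jA_j^-}{\prod_{l\ne j}f(x_j+x_l)}.
\]
The two claims involving $x_j$ are now clear. Let $\partial_1,\partial_2$ be the derivatives of $\kappa$ in its two arguments. Then
\begin{multline}\label{r1}
\{\log M_{jk},\log M_{lm}\}=2\zeta(x_{jl})-\zeta(x_{jl}-\gamma)+\zeta(x_{lj}-\gamma)\\
+\delta_{jl}(\partial_1\kappa_{lm}-\partial_1\kappa_{jk})+\delta_{jm}\partial_2\kappa_{lm}-\delta_{kl}\partial_2\kappa_{jk}.
\end{multline}
The $(j,k)$ entry on the right of \eqref{r} is $M_{jk}\sum_{l,m}M_{lm}\Xi_{ml}Q_{jklm}$, where
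\begin{align}
Q_{jklm}&=\frac{M_{jm}M_{lk}}{M_{jk}M_{lm}}\big(\zeta(x_{jl})+\zeta(x_{km})+\zeta(x_l+x_m)-\zeta(x_j+x_k)\big)\notag\\
&=\zeta(x_{jl})+\zeta(x_{km})+\zeta(x_{lk}-\gamma)-\zeta(x_{jm}-\gamma)\label{r2}\\
&\qquad+\delta_{jl}(\partial_1\kappa_{lm}-\partial_1\kappa_{jk})+\delta_{km}(\partial_2\kappa_{lm}-\partial_2\kappa_{jk}).\notag
\end{align}
To check the second equality, apply
\[
\zeta(a)+\zeta(b)+\zeta(c)-\zeta(a+b+c)=\frac{\sigma(a+b)\sigma(b+c)\sigma(a+c)}{\sigma(a)\sigma(b)\sigma(c)\sigma(a+b+c)}
\]
to both sides. The $\delta$ terms come from the limits $x_l\to x_j$ and $x_m\to x_k$.

By the assumption on $\Xi$, we may replace $m$ by $l$ in any term that does not contain $l$. At the cost of a commutator, we may replace $k$ by $j$ in any term that does not contain $j$. These replacements turn \eqref{r2} into \eqref{r1}.
\end{proof}

Fix a point of the phase space and $z,\tilde z\in X$. Take vectors with
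\[
\cL(z)\Psi=0,\qquad\cL(\tilde z)\tilde\Psi=0,\qquad\tilde\chi\cL(\tilde z)=0.
\]
Keeping these vectors constant, define the function $\varphi=\tilde\chi\cL(\tilde z)\tilde\Psi$ on the phase space. With $r_j=\Psi_j\tilde\chi_j$ and a constant matrix $Y_0$, put
\[
Y(x)=Y_0+\sum_k\big(\zeta(x+x_k)K_kr_k-\zeta(x-x_k)r_k\tilde K_k\big).
\]
The residues add up to zero, so $Y$ is elliptic. Let $Y_j^\pm$ be its constant Laurent coefficient at $\pm x_j$.

\begin{lemma}\label{lem:lax}
If $h\neq\tilde h$, there is a unique $Y_0$ such that
\begin{equation}\label{int}
K(x)Y(x)=Y(-x)\tilde K(x).
\end{equation}
With this choice, and with scalars $e_j$ independent of $z$ and $\Psi$,
\begin{equation}\label{laxeq}
\{\cL(z),\varphi\}\Psi=\cL(z)\Upsilon,\qquad\Upsilon_j=Y_j^+\tilde\Psi_j+e_j\Psi_j.
\end{equation}
\end{lemma}

\begin{proof}
Start with $Y_0=0$, and split $Y=Y_{\rm e}+Y_{\rm o}$ into even and odd parts. The difference of the two sides of \eqref{int} has no poles at $\pm x_j$. Its even part is
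\begin{equation}\label{c}
c=(h-\tilde h)Y_{\rm e}+NY_{\rm o}+Y_{\rm o}\tilde N.
\end{equation}
This is constant, because $Y_{\rm o}$ vanishes at the half-periods. Its odd part is $(h+\tilde h-2B)Y_{\rm o}+NY_{\rm e}-Y_{\rm e}\tilde N$. Since $N^2=(h-B)^2-U$, this equals $(Nc-c\tilde N)/(h-\tilde h)$. Hence \eqref{int} holds precisely for $Y_0=-c/(h-\tilde h)$.

Apply Lemma \ref{lem:r} with $\Xi_{jk}=\tilde\chi_k\tilde\Psi_j$, for which $(M\Xi)_{jj}=(\Xi M)_{jj}=\tilde\chi_j\tilde K_j\tilde\Psi_j$. Put $\Upsilon_j^+=Y_j^+\tilde\Psi_j$ and $\Upsilon_j^-=Y_j^-\tilde K_j\tilde\Psi_j$. The right side of \eqref{r} sends $\Psi$ to $M\Upsilon^+-\Upsilon^-$. The dependence of $K_j$ and $\tilde K_j$ on $x_j$ contributes
\[
(K_jr_j\tilde K_j'-K_j'r_j\tilde K_j)\tilde\Psi_j=\Upsilon_j^--K_j\Upsilon_j^+,
\]
where we used the constant term of \eqref{int} at $x_j$. The sum is $\cL\Upsilon^+$, and the omitted commutator supplies the $e_j$.
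\end{proof}

\begin{theorem}\label{thm:A}
For every admissible simplex, the Lax matrix $\cL(z)$ and the function $\Delta(z)$ in \eqref{Lax} are analytic on $\CP^n$, and $\{\Delta(z),\Delta(\tilde z)\}=0$ for all $z,\tilde z\in X$. The functions $H_1=H+\mathrm{const},H_2,\dots,H_n$ are real and form a Liouville integrable system on $\CP^n$.
\end{theorem}

\begin{proof}
By \eqref{DeltaD}, $\det M$ is $\bar u_0u_n$ times a unit. Treat $u$ and $\bar u$ as independent variables. If $\bar u_0=0$, the first row of $M$ vanishes and $\det K_1=0$. If $u_n=0$, the last column vanishes and $\det K_n=0$. Thus $\bar u_0u_n$ divides $\det\cL$, and $\Delta$ is analytic.

For real $(h,\fn)$, \eqref{unitary} shows that $g=M^{-1}\diag(K_j)$ preserves a non-degenerate Hermitian form. So the conjugate of $\det(1-g)$ is $\det(1-g)/\det g$. Together with $|\det M|^2=\prod U(x_j)$, this makes $\Delta$ real.

The last two lemmas also hold at generic complex $(x,\lambda)$. Let $C\subset\bar X$ be the curve $\Delta=0$. For $z\in C$, the differential $d\Delta(z)$ is a multiple of $\chi\,d\cL(z)\Psi$ with null vectors $\chi,\Psi$. By \eqref{laxeq}, $\{\Delta(z),\Delta(\tilde z)\}$ vanishes for $z,\tilde z\in C$ with $h\neq\tilde h$. This bracket has degree less than $n$ in each argument, because $\Delta|_E$ is constant. Hence it vanishes identically if $C$ is reduced and does not contain $o$.

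At $\gamma=0$ the curve consists of $n$ distinct fibres of $h$. So it is reduced for small $\gamma\ne0$. It then misses $o$, since by Proposition \ref{prop:Delta}
\begin{equation}\label{CE}
C|_E=(n-1)\,P(\gamma)+P\big((1-n)\gamma\big)
\end{equation}
as divisors. Analytic continuation in $\gamma$ completes the proof.
\end{proof}

\section{The real spectral curves}\label{sec:curve}

From now on $\cA$ is principal. The one-particle Hamiltonian $B+\sqrt U\cos p$ on $\mu\leq x\leq\nu$ has the range $[h_-,h_+]$, where $h_-=\min(B-\sqrt U)$ and $h_+=\max(B+\sqrt U)$. Its orbits lie over the set $\Phi_h\geq0$. Put $I=\wp([\mu,\nu])$. We assume that at each of these energies there is a second real orbit elsewhere:
\begin{equation}\tag{M}
\text{for every $h\in[h_-,h_+]$, the quartic $\Phi_h$ is positive somewhere on $\R\setminus I$.}
\end{equation}

\begin{remark}\label{rem:M}
Condition (M) is open in the couplings. It holds for every lattice in the following two cases.

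(a) $U$ is regular at two of the four half-periods. This is the elliptic version of the whole five-coupling trigonometric family. Here $\Phi_h$ has two fixed zeros outside $I$, besides two zeros in $I$. The fixed ones are therefore simple, and $\Phi_h$ changes sign at them.

(b) $c_2c_3<0$ and $U$ has no zero on $\omega'+\R$, for instance when all eight pairs of zeros are real. Here $B$ takes every value $h$ on that line, and $\Phi_h>0$ at such a point.
\end{remark}

At the ends of $I$ we have $\Phi_h\leq0$, and a zero there is simple. So (M) has the following consequences. For $h_-<h<h_+$, the quartic has four simple real zeros and is positive on two arcs, $J_+(h)\subset I$ and $J_-(h)$. For $h=h_\pm$, the arc $J_-$ persists, while $J_+$ shrinks to a double zero $w_*$ inside $I$. Since $\partial_h\Phi_h(w_*)\neq0$, the discriminant has a simple zero at $h_\pm$. The Weierstrass equation is therefore minimal, and $\bar X$ is a del Pezzo surface of degree one with at worst rational double points.

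Along a trajectory of $H$ with $u_0\equiv0$, the equations of motion give successively $u_1\equiv0,\dots,u_n\equiv0$, which is impossible. The same holds for $u_n$. By analyticity every trajectory contains a point with $u_0u_n\neq0$. \emph{We fix such a point $m$}, and let $C$ be its spectral curve $\Delta=0$.

\subsection{An index function}

For real $\fn$, consider the quadratic form $\hat\fn(w)(v)=\det(\fn(w)v,v)$ on $\R^2$. Its determinant is $\Phi_h(w)$. Let $\Omega\subset X(\R)$ consist of the classes of real $(h,\fn)$ with
\[
h_-<h<h_+,\qquad\hat\fn>0\ \text{on}\ J_+(h),\qquad\hat\fn<0\ \text{on}\ J_-(h).
\]
This is an open surface, and the representative is unique up to $\SL(2,\R)$. Diagonal forms $\hat\fn$ whose two entries have alternating zeros give a path in $\Omega$ from $h_-$ to $h_+$.

The representatives can be chosen bounded. Indeed, near a given $h\in[h_-,h_+]$, choose the projective coordinate so that $\infty\in J_-$ and $0\in J_+$. Normalize $\hat\fn=-aw^21_2+\hat\fn_1w+\hat\fn_0$, where $\hat\fn_0>0$ and $a$ stays away from $0$. The coefficients of $\Phi_h$ bound $a$, $\tr\hat\fn_1$ and $a\tr\hat\fn_0+\frac12\tr\hat\fn_1^2$, and hence bound $\hat\fn$.

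At $m$, the numbers $g_j$ and $U(x_j)$ in \eqref{unitary} are positive. So $\cL$ is equivalent to $\hat M\otimes1_2-\diag(k_j)$, where $\hat M$ is unitary with non-zero subdiagonal and $k_j=K_j/\sqrt{U(x_j)}\in\SL(2,\R)$. Conjugate $k=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$ into $\left[\begin{smallmatrix}\alpha&\beta\\\bar\beta&\bar\alpha\end{smallmatrix}\right]$, where $2\alpha=a+d+\ri(b-c)$ and $2\beta=a-d-\ri(b+c)$. Row and column operations then turn $\cL$ into $\cW-1$, with the unitary matrix
\[
\cW=\begin{bmatrix}\hat M^{-1}&0\\0&\hat M\end{bmatrix}
\begin{bmatrix}1/\bar\alpha&\beta/\bar\alpha\\-\bar\beta/\bar\alpha&1/\bar\alpha\end{bmatrix},
\qquad\alpha=\diag(\alpha_j),\quad\beta=\diag(\beta_j).
\]
On $\Omega$, if $\mathrm{Re}\,\alpha_j=0$ then $\wp(x_j)\in J_+$, and so $\mathrm{Im}\,\alpha_j>0$. We may thus take $\arg\alpha_j\in(-\pi/2,3\pi/2)$. Let $\theta_1,\dots,\theta_{2n}\in(0,2\pi]$ be the eigenangles of $\cW$. Since $\det\cW=\prod\alpha_j/\bar\alpha_j$, the number
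\[
\iota=n+\frac1{2\pi}\Big(2\sum_j\arg\alpha_j-\sum_a\theta_a\Big)
\]
is an integer. Locally it is a constant plus the number of positive eigenvalues of the Hermitian matrix $-\ri\log\cW$, which is analytically equivalent to $\cL$. Hence $\iota$ is lower semicontinuous. It defines a locally constant function on $\Omega\setminus C$, whose jump across an arc of $C$ is at most the multiplicity of that arc.

\begin{lemma}\label{lem:index}
On $\Omega\setminus C$ we have $\iota\leq0$ for $h$ near $h_+$, and $\iota\geq n$ for $h$ near $h_-$.
\end{lemma}

\begin{proof}
Regard $\iota$ as a function of $k=(k_1,\dots,k_n)$, and put $\iota^+=\iota+\dim\ker(\cW-1)$. The values of $\iota$ near $k$ lie between $\iota(k)$ and $\iota^+(k)$.

First let all $k_j$ be upper triangular with positive diagonal. Generically $\cW-1$ is invertible, and simultaneous conjugation deforms $k$ to its diagonal part without changing this. For diagonal $k$, the matrix $\cW$ is conjugate to $\cW^{-1}$, so $\iota=0$. Likewise $\iota(-k)=n$. Thus every such triangular tuple $q$ satisfies $\iota(q)\leq0$ and $\iota^+(-q)\geq n$.

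By boundedness it suffices to examine a limit $(h_\pm,\fn)$ of points of $\Omega$. There is a real $v\neq0$ for which $\hat\fn(w)(v)$ has a double zero at $w_*$. If $\hat\fn(w_*)$ has rank one, take $v$ in its kernel. If $\hat\fn(w_*)=0$, take a null vector of the indefinite form $\hat\fn'(w_*)$. Negativity on $J_-$ gives $\hat\fn(w)(v)<0$ for $w\neq w_*$. We may assume $v=(1,0)^\top$. Then the lower left entries of the $k_j$ are non-negative, and at most one is zero.

Let $O(\phi)$ be the rotation with $\alpha=e^{\ri\phi}$. At $h_+$ we have $\tr k_j\geq2$, so $k_j=O(-\phi_j)q_j$ with $q$ triangular as above and $0\leq\phi_j<\pi$. At $h_-$ we have $\tr k_j\leq-2$, so $k_j=-O(\phi_j)q_j$. At most one $\phi_j$ vanishes. Left multiplication by $O(s\phi_j)$, $0\leq s\leq1$, leads from $k$ to $q$ in the first case, and from $-q$ to $k$ in the second. The signs of $\mathrm{Re}\,\alpha_j$ do not change on the way.

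Along these paths, the derivative of $-\ri\log\cW$ on its kernel is the form $\sum_j\phi_j|(\hat M\Psi)_j|^2$, where $\Psi$ is the corresponding solution of $(\hat M\Psi)_j=k_j\Psi_j$. If the form vanished at some $\Psi\ne0$, then $\Psi$ and $\hat M\Psi$ would be supported at one index $j$. The $j$-th column and row of the unitary matrix $\hat M$ would then vanish off the diagonal, which is false. So every crossing is positive. Hence $\iota^+(k)\leq\iota(q)\leq0$ at $h_+$, and $\iota(k)\geq\iota^+(-q)\geq n$ at $h_-$.
\end{proof}

For $j=1,\dots,n$, let $Z_j$ be the union of the edges of $C(\R)$ that separate $\iota\geq j$ from $\iota<j$ in $\Omega$. By the lemma, these are non-empty compact cycles modulo $2$. The number of them containing a given edge is at most its multiplicity.

\subsection{Counting cycles}

Let $S$ be the minimal resolution of $\bar X$, blown up at $P(\gamma)$, and let $e$ be the exceptional curve of the blow-up. The strict transform $\tilde E=E-e$ is anticanonical. We write $C$ also for its strict transform, and call $D\cdot E$ the degree of a curve $D$.

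Since $(n-1)\gamma<\omega$, none of $\gamma,2\gamma,\dots,n\gamma$ lies in $\Lambda$. By \eqref{CE}, $C$ misses $o$ and meets $\tilde E$ once, transversally, at a real point. Let $C_1$ be the component through this point. It has multiplicity one.

\begin{proposition}\label{prop:curve}
The curve $C\subset S$ is reduced and connected, has arithmetic genus $n$, and avoids the singular points of $\bar X$. Each of its singular points is a node with two real branches, lies on some $Z_j$, and has $\dim\ker\cL=2$.
\end{proposition}

\begin{proof}
\emph{A genus bound.} Let $D\subset C$ be reduced and connected, of degree $k$. Put $\epsilon=1$ if $D\supset C_1$ and $\epsilon=0$ otherwise. Then $D\sim kE-(k-\epsilon)e+A$ with $A$ orthogonal to $E$ and $e$. Adjunction gives
\[
h^1(\cO_D)=1+\epsilon(k-1)+A^2/2.
\]
By the Hodge index theorem, $A^2<0$ unless $A=0$. If $\epsilon=0$ and $A=0$, restriction to $\tilde E$ would give $k\gamma\in\Lambda$. So every reduced subcurve satisfies $h^1(\cO_D)\leq\deg D$, and $h^1(\cO_D)=0$ if $D\not\supset C_1$.

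\emph{A bound for cycles.} Let $D\subset C$ be reduced and real. Let $\mathcal{G}$ be the graph that joins its components to its singular points, with one edge for each branch. If $r_p$ is the number of branches at $p$, then
\begin{equation}\label{genus}
h^1(\cO_D)=\sum(\text{geometric genera})+b_1(\mathcal{G})+\sum_p(\delta_p-r_p+1),
\end{equation}
and all terms are non-negative.

Every compact cycle in $D(\R)\cap\Omega$ determines a cycle of $\mathcal{G}$. The kernel of this map is spanned by real circles of the normalization that lie over $\Omega$. One real circle of $C_1$ meets $\tilde E$, so by Harnack's inequality at most $g(C_1)$ of its circles lie over $\Omega$. Hence the number of cycles with independent restrictions to $C_1$ is at most $g(C_1)+b_1(\mathcal{G})\leq\deg D$.

A cycle with no edge on $C_1$ lies on a curve with $h^1=0$. It therefore contains the whole real locus of a smooth rational component. That component has no real point on $e$, so its degree is even and at least $2$.

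\emph{The count.} Consider any $r$ non-empty compact cycles in $C(\R)\cap\Omega$ that use each edge at most as often as its multiplicity. Suppose $s$ of them have no edge on $C_1$. For each of these, subtract from $C$ one rational component as above. The other cycles lie on what remains, and their restrictions to $C_1$ have disjoint supports. Thus $r-s\leq n-2s$, and in particular $r\leq n$.

For the $Z_j$ we have $r=n$, so $s=0$ and all the bounds are attained. Therefore $C$ is reduced and connected, with $A=0$ and $h^1(\cO_C)=n$. Since $A=0$, it misses the curves contracted by the resolution. Moreover, every cycle of $\mathcal{G}$ comes from the $Z_j$, and $\delta_p=r_p-1$ at every singular point. The latter means that all singular points are nodes.

No node disconnects $C$, since otherwise $h^1(\cO_C)$ would be at most the degree of a proper subcurve. So both branches of every node lie on a cycle of $\mathcal{G}$. They are therefore real and used by the $Z_j$.

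The kernel of $\cL$ at a node has dimension at most $2$. If it were $1$, then $\iota$ would alternate between two values in the four sectors, and one $Z_j$ would contain all four half-edges. That $Z_j$ would split into two cycles, contradicting $r\leq n$.
\end{proof}

The difference of the polynomials $\Delta$ at two points of $\CP^n$ is a section of $\cO_S(C-\tilde E)$. By adjunction these sections form a space of dimension at most $n$. So $\Delta$ is an affine function of $\mathbf{H}=(H_1,\dots,H_n)$.

\section{The global action-angle map}\label{sec:aa}

\begin{proposition}\label{prop:ell}
Assume {\rm(M)}. At every point of $\CP^n$ the curve $C$ is irreducible, and the corank of $d\mathbf{H}$ is the number of its nodes. All singular points of $\mathbf{H}$ are non-degenerate of elliptic type.
\end{proposition}

\begin{proof}
The statements are invariant under the flow of $H$, so we may work at $m$. Let $C$ have $k$ nodes.

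\emph{Functions attached to a node.} Near the $a$-th node, a Schur complement reduces $-\ri\log\cW$ to a Hermitian $2\times2$ matrix $F$. It depends analytically on $z$ and on the point of $\CP^n$, and $\Delta$ is a unit times $\det F$. The branches are real and transversal. So after a congruence we have $F=\diag(y_1,y_2)+O(|y|^2)$ at $m$, in suitable real coordinates $y$ on $X$.

For points near $m$, solve $F_{11}=F_{22}=0$ for $y$, and let $v_a$ be the resulting value of $F_{12}$. Then $dv_a=\chi_1\,d\cL\,\Psi_2$ and $d\bar v_a=\chi_2\,d\cL\,\Psi_1$, where $\chi_i,\Psi_i$ are the corresponding null vectors at the node. Let $I_a$ be the critical value of $\Delta$ near the node. It is an analytic function of $\mathbf{H}$. It vanishes to second order where $v_a=0$, and its Hessian at $m$ is a non-zero multiple of $|dv_a|^2$.

\emph{The poles of $\Upsilon$.} Let $\tilde z\in C$ lie on a smooth fibre of $h$. Every node does. In Lemma \ref{lem:lax}, let $z$ run over the normalization $\tilde C$, with $\Psi$ a local non-vanishing holomorphic null vector. Poles of $\Upsilon$ can come only from $Y_0$. At infinity $Y_0$ is bounded, by \eqref{c} and because $K_jr_j=(M\Psi)_j\tilde\chi_j$ is bounded. At finite points $KY_0-Y_0\tilde K$ is holomorphic in $z$. By Schur's lemma the map $Y_0\mapsto KY_0-Y_0\tilde K$ is injective for $z\neq\tilde z$, so $Y_0$ is holomorphic there.

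Let $s$ be a local parameter on a branch through $\tilde z$. The leading polar coefficient of $Y_0$ commutes with $\tilde K$, so it is a scalar. A pole of order at least $2$ would make $dK/ds$ a commutator with $K$, contrary to $dz/ds\neq0$. Thus
\begin{equation}\label{pole}
\Upsilon=c_0\tilde\Psi/s+O(1),\qquad c_0\in\C.
\end{equation}
We claim that $c_0=0$ forces $\tilde\chi\,\delta\cL\,\Psi(0)=0$ for every tangent vector $\delta$ of $X$ at $\tilde z$.

Indeed, if $c_0=0$, then \eqref{int} holds at $s=0$ with $K=\tilde K$. The elliptic function $\tr(K^{-1}\delta K\,Y)$ is then odd, with residue $-\tilde\chi_j\,\delta K_j\Psi_j$ at both $\pm x_j$. It remains to see that it has no other poles. On a smooth fibre $\fn$ has no zero. So, after multiplication by a power of a local coordinate, $K$ is holomorphic and non-zero and $\delta K$ is holomorphic. The Smith normal form and $\delta\det K=0$ give $\delta K=\alpha K+K\beta$ with holomorphic $\alpha,\beta$. By \eqref{int} the function equals $\tr(\alpha Y(-x)+\beta Y(x))$, which is regular. The residue theorem proves the claim.

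\emph{Independence.} If $C$ has $b$ components, the total genus of $\tilde C$ is $g=n-k+b-1$. Choose $g$ general points $z_i$ at which no non-zero holomorphic differential on $\tilde C$ vanishes simultaneously. Suppose a linear combination of the covectors $d\Delta(z_i),dv_a,d\bar v_a$ is zero at $m$. By \eqref{laxeq}, the same combination of the vectors $\Upsilon$ lies in $\ker\cL(z)$. So it equals $\phi\Psi$, with $\phi$ meromorphic on $\tilde C$.

On the branch of the $a$-th node where $\Psi(0)=\Psi_1$, we have $\chi_1(\partial\cL/\partial y_1)\Psi_1\neq0$. By \eqref{pole}, $dv_a$ contributes a pole in the direction $\Psi_2$, and no other term does. Its coefficient must therefore vanish. The same holds for $d\bar v_a$. Now $\phi$ has at most simple poles at the $z_i$, with a pole wherever the coefficient of $d\Delta(z_i)$ is non-zero. By the choice of the $z_i$ and the residue theorem, it has none. So the $g+2k$ covectors are independent.

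\emph{The type.} Choose real combinations $F_1,\dots,F_g$ of the $H_j$ such that $dF_i,dv_a,d\bar v_a$ are independent. The $F_i$ and $I_a$ commute. The lowest-order terms of these relations give, at $m$,
\[
\{F_i,v_a\}=0,\qquad\{v_a,v_{a'}\}=\{v_a,\bar v_{a'}\}=0\quad(a\neq a').
\]
The covectors $dF_i$ and $\mathrm{Re}\,dv_a$ thus span an isotropic space. Hence $g+k\leq n$, which gives $b=1$ and $g=n-k$. If some $\{v_a,\bar v_a\}$ vanished, we could enlarge this space by $\mathrm{Im}\,dv_a$, which is impossible. So the Hessians $|dv_a|^2$ span a compact Cartan subalgebra on the space reduced by the $F_i$. This is the assertion.
\end{proof}

\begin{theorem}\label{thm:B}
Let $0<\mu<\nu<\omega$ be simple zeros of $U$ with $U>0$ between them, and assume {\rm(M)}. Then for every $n\geq2$ and every $0<\gamma<(\nu-\mu)/(n-1)$ there is a symplectomorphism $\cR\colon\CP^n\to\CP^n$ such that all $H_k\circ\cR^{-1}$ depend only on $|u_0|^2,\dots,|u_n|^2$. The action variables $|u_j|^2\circ\cR$ are real-analytic on $\CP^n$ and fill the same simplex as the position variables $t_j$. Their joint level sets are exactly those of $H_1,\dots,H_n$.
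\end{theorem}

\begin{proof}
Choose signs $\epsilon_a$ such that $\epsilon_aI_a\geq0$ near $m$. On the level set of the $F_i$, the function $\sum\epsilon_aI_a$ vanishes only where all $v_a=0$. Thus each fibre of $\mathbf{H}$ coincides locally with an orbit of the commuting flows, and all orbits are compact.

We use the analytic normal form near a compact non-degenerate orbit, due to Ito; see \cite[Theorem 2.1]{MZ}. In the elliptic case it gives an effective analytic Hamiltonian $\T^n$-action near the orbit. Its orbits are the fibres, and its momentum map is a local analytic coordinate system on the space of values of $\mathbf{H}$. The generating vector fields of period $2\pi$ are determined by the flows, so they form a locally constant sheaf of lattices on $\CP^n$. As $\CP^n$ is simply connected, they define a global Hamiltonian $\T^n$-action, with an analytic momentum map.

By Delzant's theorem \cite{De}, a compact symplectic toric manifold is determined up to equivariant symplectomorphism by its polytope. Ours has $\chi(\CP^n)=n+1$ vertices, so it is a standard simplex in a suitable basis. Comparing volumes shows that its size is $L$. This gives $\cR$.

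It remains to show that the fibres of $\mathbf{H}$ are connected. Let two points have the same curve $C$. Since $C$ is irreducible, its compact cycles in $\Omega$ form a space of dimension $n$. The two families $(Z_j)$ are bases of this space with disjoint supports, so they coincide. At a node, a cycle $Z_j$ bounds a sector in which $F$ is definite, and $\epsilon_a$ is opposite to the sign of $\Delta$ in that sector. So both points give the same signs.

Near any orbit in a given fibre, the orbits therefore correspond bijectively to the points of one and the same corner $\{\epsilon_aI_a\geq0\}\subset\R^n$. Hence the map from the action simplex onto $\mathbf{H}(\CP^n)$ is a covering. By Brouwer's theorem every deck transformation has a fixed point, so the covering is trivial.
\end{proof}

One would like to have Theorem \ref{thm:B} for all external fields. That statement is false.

\begin{proposition}
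There are principal simplices for which no symplectomorphism turns $H$ into a function of the $|u_j|^2$.
\end{proposition}

\begin{proof}
Take $n=2$, $B=0$ and
\[
U=\varepsilon^2-(\wp-w_1)(\wp-w_2)^2(\wp-w_3)/\wp'^2,\qquad\wp(\omega)<w_1<w_2<w_3.
\]
For small $\varepsilon>0$, this is positive between two simple zeros and has two humps separated by a non-degenerate minimum. As a function of $\wp$ it has degree four, so the top of the lower hump is non-degenerate too. Put one particle at the minimum and the other at this maximum, with $p=0$. At $\gamma=0$ this is a non-degenerate equilibrium of $H=\sum\sqrt{U(x_j)}\cos p_j$ with a pair of real eigenvalues. It persists for small $\gamma>0$. The linearized flow of a function of the $|u_j|^2$, however, grows at most linearly.
\end{proof}

\section{Discussion}\label{sec:disc}

Theorem \ref{thm:A} extends the compactification of \cite[Theorem 5.7]{Go} to the nine-coupling $\mathrm{BC}_n$ system. Theorem \ref{thm:B} adds the action-angle map, without any further hypothesis in the two families of Remark \ref{rem:M}. The functions $x_j\circ\cR^{-1}$ then form a dual integrable system on $\CP^n$. By Proposition \ref{prop:ell}, a Liouville torus has dimension $n-k$ exactly when its spectral curve on $S$ has $k$ nodes.

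Several questions remain open. Condition (M) cannot be dropped, but we do not claim that it is necessary, and we have not determined the exact set of couplings that admit an action-angle map. For the winding simplices the form in \eqref{unitary} need not be definite, so for them we have proved only Theorem \ref{thm:A}. We have not treated chambers in which particles collide, the analogues of the type (ii) systems of \cite{FKl}. Finally, we have no closed formula for the dual Hamiltonians.

\begin{thebibliography}{99}
\bibitem{Su} Yu.B.~Suris, \emph{Why is the Ruijsenaars-Schneider hierarchy governed by the same $R$-operator as the Calogero-Moser one?}, Phys. Lett. A 225 (1997) 253--262.
\end{thebibliography}

\end{document}
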